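\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition} \newtheorem{df}[thm]{Definition}
\theoremstyle{remark} \newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cp}{\mathbb{C}P^2}
\newcommand{\cpbar}{\overline{\mathbb{C}P}{}^2}
\newcommand{\rp}{\mathbb{R}P^3}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nc}[1]{\langle\!\langle #1 \rangle\!\rangle}

\title{Unrecognizable Positive 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

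\begin{document}

\begin{abstract}
Given a closed 4-manifold $M$, can an algorithm decide which manifolds are homeomorphic to $M$? Markov showed that it cannot when $M$ is a connected sum of many copies of $S^2\times S^2$, and his method produces only indefinite manifolds. We settle the definite case in the topological category: for all large $k$, the manifold $\#_k\cp$ is unrecognizable among topological 4-manifolds. These are given to the algorithm as triangulated manifolds whose boundary components are homology spheres, to be capped off by contractible manifolds. It follows that, in this sense, all but finitely many closed simply-connected smoothable 4-manifolds are unrecognizable. The main tool is a version for 2-spheres of the generalized positive crossings of Cochran and Tweedy. We also find a single positive-definite 4-manifold whose fundamental group contains every finitely presented group, and a locally flat 2-knot in some $\#_k\cp$ whose group has unsolvable word problem.
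\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One of the oldest questions in topology asks whether a given manifold can be recognized, that is, whether some algorithm decides which manifolds are homeomorphic to it. In \cite{Mar}, Markov showed that $\#_j(S^2\times S^2)$ cannot be recognized when $j$ is large. Novikov later proved the same for $S^n$ with $n\geq 5$, and in fact no closed manifold of dimension at least five is recognizable (see \cite{CL}). In dimension four it is a well-known problem whether any closed manifold is recognizable. Work on this problem has concentrated on lowering Markov's $j$: for instance to $14$ in \cite{Sht} and \cite{CL}, to $12$ in \cite{Gor}, and to $9$ in \cite{Tan}.

As far as we know, all of the closed 4-manifolds which have been proved unrecognizable are indefinite. There is a reason for this. Markov realizes a group presentation by surgery on loops in $\#_n(S^1\times S^3)$, and when the group is perfect each relator beyond the first $n$ adds one to both $b^+$ and $b^-$. To get a definite manifold in this way one would need the triviality problem to be unsolvable for \emph{balanced} presentations, which is a long-standing question in group theory (see \cite{Bri}). This motivates the question: is there an unrecognizable definite 4-manifold?

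In the present paper we answer this question for topological manifolds. Since these need not be triangulable, one must say how they are handed to an algorithm. We use \textbf{capped triangulations} (Definition~\ref{def:capped}). The input is a triangulated 4-manifold whose boundary components are homology spheres, and it stands for the closed manifold obtained by attaching Freedman's contractible manifolds. The same device is used in \cite{Alg}, where the homeomorphism problem is solved for manifolds that are known in advance to be simply-connected. We show that:
{
\renewcommand{\thethm}{\ref{thm:main}}
\begin{thm}
There is an integer $k_0$ such that for each $k\geq k_0$, no algorithm decides whether a closed topological 4-manifold, given by a capped triangulation, is homeomorphic to $\#_k\cp$. This remains so if the input is required to have the homology and the intersection form of $\#_k\cp$.
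\end{thm}
\addtocounter{thm}{-1}
}

The same conclusion follows for the rational surfaces $\cp\#_k\cpbar$, which are also out of reach of Markov's method. Together with Markov's theorem, this leaves only finitely many simply-connected smoothable cases:
{
\renewcommand{\thethm}{\ref{cor:almostall}}
\begin{cor}
Up to homeomorphism, all but finitely many closed simply-connected smooth 4-manifolds are unrecognizable from capped triangulations.
\end{cor}
\addtocounter{thm}{-1}
}

Recall that not every finitely presented group is the fundamental group of a closed definite 4-manifold. For example, a product of two classes in $H^1$ has square zero, so it vanishes rationally in such a manifold, and this excludes $\Z^2$. Nevertheless there is no restriction on subgroups:
{
\renewcommand{\thethm}{\ref{thm:universal}}
\begin{thm}
There is a closed topological 4-manifold, with the homology and the intersection form of some $\#_k\cp$, whose fundamental group contains a copy of every finitely presented group.
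\end{thm}
\addtocounter{thm}{-1}
}

Gonz\'alez-Acu\~na, Gordon and Simon \cite{GGS} asked whether the group of a 2-knot in $S^4$ can have unsolvable word problem. We show in Corollary~\ref{cor:knot} that this does happen for a null-homologous locally flat 2-knot in some $\#_k\cp$.

Our starting point is an idea of Cochran and Tweedy \cite{CT}. They study links that are slice in positive-definite 4-manifolds by means of an operation called \textbf{adding a generalized positive crossing}, in which an algebraically zero number of strands is passed through a new $\cp$ summand. The operation is invisible to linking numbers and preserves definiteness, yet they show that it can separate the components of any boundary link. We apply it to 2-spheres. There it leaves the homology class alone and changes the equivariant self-intersection by $2-g-g^{-1}$. This lets us remove all of $b^-$ from a certain manifold with finite fundamental group, and we obtain:
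{
\renewcommand{\thethm}{\ref{prop:pants}}
\begin{prop}
There is a positive pair of pants: a positive-definite 4-manifold with fundamental group $SL_2(\F_{16})$, bounded by three copies of $\rp$, each of which is $\pi_1$-injective.
\end{prop}
\addtocounter{thm}{-1}
}

Gluing many pairs of pants together gives a closed positive-definite manifold with many independent loops that commute with one involution $u$. Surgery using these loops imposes any desired number of relations of the form $[r,u]=1$, and does not change the intersection form. In Section~\ref{sec:relations} we show that such relations suffice to present, up to a central extension, any finitely presented group that contains $SL_2(\F_{16})$ and is normally generated by $u$.

Several ingredients are borrowed. We rely on Freedman's embedding theorem for finite fundamental groups \cite{FQ,PRT}, which was used to split off copies of $S^2\times S^2$ by Hambleton and Kreck \cite{HK}. Simple groups with small third homology were used to fill 3-manifolds $\pi_1$-nontrivially by Hughes and Ruberman \cite{HR}. The group theory in Section~\ref{sec:recognition} is a variant of the Adian--Rabin construction.

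We should also say what is not proved. We do not know whether our manifolds are smoothable, so the recognition of $\#_k\cp$ among \emph{closed triangulated} manifolds is not decided here; see Section~\ref{sec:smooth}. We do not estimate $k_0$, and the method says nothing about $S^4$ or $\cp$.

\section{Capped manifolds and an operation preserving positivity}\label{sec:pos}

We first fix some terminology. Unless we say otherwise, 4-manifolds are topological, compact, connected and oriented. To \textbf{blow up} means to take the connected sum with $\cp$, so that the exceptional sphere has square $+1$. We write $\ks$ for the Kirby--Siebenmann invariant.

\begin{df}\label{def:capped}
A 4-manifold is \textbf{capped} if it is obtained from a smooth 4-manifold $W$ by attaching contractible manifolds along some boundary components of $W$ which are integral homology spheres. If the result is closed, we call a triangulation of $W$ a \textbf{capped triangulation} of it. A closed manifold $M$ is \textbf{unrecognizable} if no algorithm decides whether a given capped triangulation describes a manifold homeomorphic to $M$.
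\end{df}

\begin{rmk}\label{rmk:capped}
Every homology 3-sphere bounds a contractible 4-manifold, which is unique up to homeomorphism rel boundary \cite{Fre,FQ}. So a capped triangulation determines a closed manifold. Closed triangulated manifolds are the special case $\partial W=\emptyset$, and every closed simply-connected 4-manifold has a capped triangulation \cite{Fre,Alg}. Coning off the components of $\partial W$ gives a finite simplicial complex with the homotopy type of the capped manifold.
\end{rmk}

Let $X$ be a 4-manifold with finite fundamental group $\pi$. We identify $\pi_2(X)$ with $H_2(\widetilde X)$, write $x\cdot y$ for intersection numbers in $\widetilde X$, and write $[x]$ for the image of $x$ in $H_2(X)$. The equivariant intersection form is
$$\lambda(x,y)=\sum_{g\in\pi}(x\cdot gy)\,g\in\Z[\pi].$$
It is hermitian, and the sum of the coefficients of $\lambda(x,y)$ is $[x]\cdot[y]$. Blowing up adds to $\pi_2(X)$ a free orthogonal summand $\Z[\pi]E$ with $\lambda(E,E)=1$.

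The following is the analogue for spheres of the operation on links in \cite[Section 2]{CT}.

\begin{df}\label{def:gpc}
Let $x\in\pi_2(X)$ and $g\in\pi$. To \textbf{add a generalized positive crossing} to $x$ along $g$ is to blow up $X$ and replace $x$ by $x+(1-g)E$.
\end{df}

Thus two oppositely oriented copies of the exceptional sphere are tubed to $x$, along arcs which differ by $g$. This does not change $[x]$, and it adds $(1-g)(1-g^{-1})=2-g-g^{-1}$ to $\lambda(x,x)$.

\begin{lem}\label{lem:gpc}
Let $X$ be smooth, and suppose that $x\in\pi_2(X)$ satisfies $x\cdot gx\geq0$ for every $g\neq1$. Then by adding generalized positive crossings to $x$ one can obtain a class $v$ with $\lambda(v,v)=[x]\cdot[x]\in\Z$.
\end{lem}

\begin{proof}
Let $n_g=x\cdot gx$, so that $n_g=n_{g^{-1}}$ and
$$\lambda(x,x)=[x]\cdot[x]-\sum_{g\neq1}n_g(1-g).$$
Away from the identity, the coefficients of $\lambda(x,x)$ are those of $\mu+\overline{\mu}$, where $\mu$ is the self-intersection number of an immersed sphere representing $x$ \cite[Theorem 5.2]{Wal}. Hence $n_g$ is even when $g$ is an involution. Add $n_g/2$ crossings along each involution $g$, and $n_g$ crossings along one member of each pair $\{g,g^{-1}\}$ with $g^2\neq 1$.
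\end{proof}

We will use the following case of the hyperbolic embedding theorem; see \cite[Section 2.1]{PRT} and \cite{FQ}. (The hypothesis on $\widetilde\mu$ in \cite{PRT} follows from the one on $\lambda$ since $X$ is orientable.)

\begin{thm}[Freedman]\label{thm:freedman}
Let $X$ be a 4-manifold with finite fundamental group. Suppose that $\alpha_i,\beta_i\in\pi_2(X)$, $1\leq i\leq b$, satisfy $\lambda(\alpha_i,\alpha_j)=\lambda(\beta_i,\beta_j)=0$ and $\lambda(\alpha_i,\beta_j)=\delta_{ij}$. Then $X$ has a topological connected summand $\#_b(S^2\times S^2)$ whose standard spheres represent the $\alpha_i$ and $\beta_i$.
\end{thm}

Further blow-ups allow us to remove such a summand in a way that yields a capped manifold.

\begin{lem}\label{lem:remove}
Let $X$ be smooth with finite fundamental group, and let $v_1,\ldots,v_b\in\pi_2(X)$ satisfy $\lambda(v_i,v_j)=-\delta_{ij}$. Let $L\subset H_2(X)$ be the orthogonal complement of the classes $[v_i]$. Then there is a capped manifold $X'$ with $\partial X'=\partial X$ such that
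\begin{enumerate}
\item $\pi_1(X')\cong\pi_1(X)$, compatibly with the inclusions of the boundary components;
\item the intersection form of $X'$ is $L\oplus\langle1\rangle^c$ for some $c$;
\item $\ks(X')=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $b\geq1$. Blow up $2b$ times to get a smooth manifold $X_1$ with exceptional classes $E_i,E_i'$. The classes $\alpha_i=v_i+E_i$ and $\beta_i=-(v_i+E_i')$ satisfy the hypotheses of Theorem~\ref{thm:freedman}. So $X_1$ contains a simply-connected open set $U$ such that $H_2(U)$ has basis $\{[\alpha_i],[\beta_i]\}$. We give $U$ the smooth structure that it inherits from $X_1$.

Represent this basis by generically immersed smooth spheres in $U$ whose union is connected. By Casson's lemma \cite{Cas}, after finger moves we may assume that their complement in $U$ is simply-connected. (The spheres have algebraic duals, so the fundamental group of the complement is perfect. It is generated by conjugates of finitely many meridians. Each of these meridians is therefore a product of commutators, and it is killed by finitely many finger moves.)

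Let $Z_0$ be a regular neighborhood of the spheres. It is homotopy equivalent to a wedge of $2b$ spheres and some circles. Choose disjoint loops in $\partial Z_0$ which represent a free basis of $\pi_1(Z_0)$. They bound generically immersed disks in $U-\operatorname{int}Z_0$. Both Hopf links bound pairs of disjoint disks in a punctured $\cp$. So after blowing up at every double point of these disks, we obtain a smooth manifold $X_2$ in which the loops bound disjoint embedded disks in the exterior of $Z_0$. Let $Z\subset X_2$ be the union of $Z_0$ with tubular neighborhoods of the disks. Then $Z$ is simply-connected and $H_2(Z)=H_2(Z_0)$. The intersection form of $Z$ is hyperbolic, so $\partial Z$ is a homology sphere.

Let $X'$ be obtained from $X_2$ by replacing $Z$ with a contractible manifold $C$. Both $Z$ and $C$ are simply-connected, so (1) follows from van Kampen's theorem. The intersection form of $X'$ is the orthogonal complement of $H_2(Z)$ in $H_2(X_2)$. This is the orthogonal sum of $L$, the classes $[v_i]+[E_i]+[E_i']$ of square $1$, and the exceptional classes from the second round of blow-ups, which proves (2). Finally $\ks(X')=\ks(C)$ is the Rokhlin invariant of $\partial Z$ \cite{FQ}. This vanishes because $Z$ is smooth and spin with signature zero.
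\end{proof}

\section{A positive pair of pants}\label{sec:pants}

For the rest of the paper we let $S=SL_2(\F_{16})$, and we fix an involution $u\in S$. The following facts are verified in Appendix~\ref{sec:group}.

\begin{prop}\label{prop:S}
The group $S$ is non-abelian and simple, and its involutions are all conjugate. Furthermore,
\begin{enumerate}
\item $H_2(S;\Z)=0$, and $H_3(S;\Z)$ has odd order;
\item for each finite-dimensional complex representation $\rho$ of $S$, the subspace $\rho^u$ fixed by $u$ has dimension at least $\frac{7}{15}\dim\rho$.
\end{enumerate}
\end{prop}

\begin{df}\label{def:pants}
A \textbf{positive pair of pants} is a capped 4-manifold $P$ with $\ks(P)=0$ such that
\begin{enumerate}
\item $\partial P$ consists of three copies $Y_1,Y_2,Y_3$ of $\rp$;
\item $\pi_1(P)\cong S$, and each $\pi_1(Y_i)\to\pi_1(P)$ is injective;
\item the intersection form of $P$ is $\langle2\rangle^3\oplus\langle1\rangle^c$ for some $c$.
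\end{enumerate}
\end{df}

\begin{prop}\label{prop:pants}
There is a positive pair of pants.
\end{prop}

Proposition~\ref{prop:pants} will follow from the next two lemmas. The first provides a smooth manifold which has the right properties except that it is indefinite.

\begin{lem}\label{lem:start}
There is a smooth 4-manifold $X$ which satisfies (1) and (2) of Definition~\ref{def:pants} and has intersection form $\langle2\rangle^3\oplus\langle1\rangle^a\oplus\langle-1\rangle^b$ for some $a$ and $b$.
\end{lem}

Fix such an $X$. Let $H_2(\widetilde X;\R)=H^+\oplus H^-$ be an $S$-invariant orthogonal splitting into positive-definite and negative-definite subspaces.

\begin{lem}\label{lem:regular}
The representation $H^-$ contains $b$ copies of the regular representation $\R[S]$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:pants} assuming Lemmas~\ref{lem:start} and \ref{lem:regular}]
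Let $h_1,\ldots,h_b$ be the standard basis of the summand $\langle-1\rangle^b$ of $H_2(X)$. We will find classes $v_1,\ldots,v_b$ in $\pi_2$ of a blow-up of $X$ such that
$$[v_i]=h_i\quad\text{and}\quad\lambda(v_i,v_j)=-\delta_{ij}.$$
Lemma~\ref{lem:remove} then produces the desired manifold.

We proceed by induction. Suppose that $v_1,\ldots,v_{i-1}$ have been found in a blow-up $X_1$ of $X$, where $i\leq b$. Then
$$\pi_2(X_1)=\Z[S]v_1\oplus\cdots\oplus\Z[S]v_{i-1}\oplus K,$$
where $K$ is their orthogonal complement. Since $H_2(S)=0$, the Hurewicz map $\pi_2(X_1)\to H_2(X_1)$ is onto. Lift $h_i$ to a class $x_0'\in\pi_2(X_1)$ and let $x_0=x_0'+\sum_{j<i}\lambda(x_0',v_j)v_j$. Then $x_0\in K$, and $[x_0]=h_i$ because $h_i\cdot h_j=0$ for $j<i$.

Blowing up does not change the isomorphism class of $H^-$, and each $v_j$ accounts for one copy of $\R[S]$ in it. So by Lemma~\ref{lem:regular}, $K\otimes\R$ contains a negative-definite copy of $\R[S]$. Any two invariant inner products on a real representation of $S$ are equivariantly isometric. We may therefore assume that the form on this copy is the negative of the one for which $S$ is an orthonormal basis. Let $e=\frac1{|S|}\sum_{g}g$, and let $z\in K\otimes\R$ correspond to $1-e$. Then $ez=0$ and $z\cdot gz=1/|S|$ for every $g\neq1$.

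The kernel of $e$ is a rational subspace of $K\otimes\R$, and the inequalities $z\cdot gz>0$ define an open cone in it. Hence there is an \emph{integral} class $z\in K$ with
$$ez=0\quad\text{and}\quad z\cdot gz>0\ \text{ for all }g\neq1.$$
The first condition gives $[z]=0$, as $H_2(X_1)$ is torsion-free. The second shows that for a large integer $N$, the class $x=x_0+Nz$ satisfies $x\cdot gx>0$ for all $g\neq1$. Now apply Lemma~\ref{lem:gpc} to $x$. We obtain a class $v_i$ with $[v_i]=h_i$ and $\lambda(v_i,v_i)=-1$. It differs from $x\in K$ by a combination of new exceptional classes, so it is orthogonal to $v_1,\ldots,v_{i-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Map $\rp$ to $BS$ by sending the generator of $\pi_1(\rp)$ to $u$. The resulting class in $\Omega^{SO}_3(BS)\cong H_3(S)$ comes from $H_3(\Z/2)$, so it vanishes by Proposition~\ref{prop:S}(1). Thus three copies of $\rp$ bound a smooth 4-manifold $X$ over $BS$. After surgery on 0-spheres and circles in the interior, we may assume that $X$ is connected and that $\pi_1(X)\to S$ is an isomorphism.

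Since $H_1(X)=0$, the group $H_2(X,\partial X)\cong H^2(X)$ is the dual of $H_2(X)$, and there is an exact sequence
\begin{equation}\label{eq:disc}
0\to H_2(X)\to H_2(X,\partial X)\to H_1(\partial X)=(\Z/2)^3\to0.
\end{equation}
In particular $H_2(X)$ is free, and its intersection form has determinant $\pm8$. The form extends to a $\Q$-valued form on $H_2(X,\partial X)$, which reduces modulo $\Z$ to the linking form of $\partial X$.

Choose $a_i\in H_2(X,\partial X)$ whose boundary generates $H_1(Y_i)$. Then $a_i\cdot a_j\equiv\frac12\delta_{ij}$ modulo $\Z$. Every symmetric integer matrix is the intersection matrix of some classes in a connected sum of copies of $\cp$ and $\cpbar$. So after taking the connected sum of $X$ with such a manifold, and adding such classes to the $a_i$, we have $a_i\cdot a_j=\frac12\delta_{ij}$.

The classes $f_i=2a_i$ lie in $H_2(X)$, satisfy $f_i\cdot f_j=2\delta_{ij}$, and have even intersection with every class in $H_2(X)$. They therefore span an orthogonal summand $\langle2\rangle^3$, whose complement is unimodular by the determinant count. After one more connected sum with $\cp\#\cpbar$ the complement is odd and indefinite, hence diagonalizable.
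\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
The boundary of $\widetilde X$ is a union of 3-spheres. Filling these in with balls gives a closed simply-connected smooth manifold with the same second homology, on which $S$ acts smoothly. Let $\Omega$ be the set of centers of the balls. As an $S$-set, $\Omega$ consists of three copies of $S/\langle u\rangle$. The fixed set of an element $g\neq1$ is $\Omega^g$, and $g$ acts by $-1$ on the tangent space at each fixed point.

A fixed point of this kind contributes $1$ to the Lefschetz number, and it contributes $0$ in the $G$-signature theorem \cite{AS}. Thus for $g\neq1$,
$$2+\tr(g|H^+)+\tr(g|H^-)=|\Omega^g|\quad\text{and}\quad\tr(g|H^+)-\tr(g|H^-)=0.$$
So the character of $H^-+\R-\frac12\R[\Omega]$ vanishes away from the identity, and it is a rational multiple of the regular character. The invariant subspaces of $H^-$ and $\R[\Omega]$ have dimensions $b$ and $3$, so the multiple is $b+1-\frac32$. That is,
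$$H^-+\R=\left(b-\tfrac12\right)\R[S]+\tfrac12\R[\Omega].$$
By Frobenius reciprocity and Proposition~\ref{prop:S}(2), a non-trivial irreducible representation $\rho$ occurs in $H^-\otimes\C$ with multiplicity
$$\left(b-\tfrac12\right)\dim\rho+\tfrac32\dim\rho^u\ \geq\ \left(b+\tfrac15\right)\dim\rho.$$
The trivial representation occurs with multiplicity $b$. Hence $H^-\otimes\C$ contains $\C[S]^b$, and so $H^-$ contains $\R[S]^b$.
\end{proof}

\begin{rmk}
The same count explains the choice of a non-abelian group. If $u$ acted as $-1$ in some representation $\rho$, then the multiplicity above would be negative for $b=0$. So no positive-definite manifold with these three $\pi_1$-injective boundary components has fundamental group $\Z/2$.
\end{rmk}

\section{Imposing relations in a positive manifold}\label{sec:relations}

We next assemble pairs of pants into closed manifolds. Let $A_s=S_1*_u\cdots*_uS_s$ denote the free product of $s$ copies of $S$, amalgamated along $\langle u\rangle$.

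\begin{lem}\label{lem:N}
For any $m\geq2$ and $n\geq0$ there is a closed capped 4-manifold $N$, with $\ks(N)=0$ and intersection form $\langle1\rangle^k$ for some $k\geq 1$, such that
$$\pi_1(N)=\left\langle A_{2m-2},\ x_1,\ldots,x_n,\ y_1,\ldots,y_m\ \middle|\ [y_1,u],\ldots,[y_m,u]\right\rangle.$$
In particular $H_1(N)$ is free, with basis the $x_i$ and $y_j$.
\end{lem}

\begin{proof}
Let $P$ be a positive pair of pants. Since the involutions of $S$ are conjugate, we can join the basepoint to the three boundary components by paths so that each $\pi_1(Y_i)$ maps onto $\langle u\rangle$. Recall that $\rp$ has an orientation-reversing diffeomorphism, so any two boundary components can be glued together.

Glue $2m-2$ copies of $P$ in a chain. The result has fundamental group $A_{2m-2}$, and it has $2m$ boundary components, each carrying the subgroup $\langle u\rangle$. Glue these together in pairs. Each such gluing introduces a stable letter $y_j$ commuting with $u$. Finally take the connected sum with $n$ copies of $S^1\times S^3$, and call the result $N$. Then $N$ is capped, $\ks(N)=0$ by additivity, and $\pi_1(N)$ is as claimed.

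It remains to compute the intersection form. Let $f_1,f_2,f_3$ be the basis of the summand $\langle2\rangle^3$ of $H_2(P)$. By the sequence \eqref{eq:disc} for $P$, the classes $f_i/2$ lie in $H_2(P,\partial P)$. Their boundaries form a basis of $H_1(\partial P)=(\Z/2)^3$ in which the linking form is $\langle\frac12\rangle^3$. The elements of self-linking $\frac12$ are the three standard generators and their sum, and the sum is orthogonal to none of the generators. So after reordering, the boundary of $f_i/2$ generates $H_1(Y_i)$.

By the Mayer--Vietoris sequence, $H_2(N;\Q)$ is the orthogonal sum of the second homology groups of the copies of $P$. Consider two boundary components which have been glued together, and let $f$ and $f'$ be the corresponding classes of square $2$. Relative cycles representing $f/2$ and $f'/2$ have homologous boundaries, so they fit together to give an integral class $(f+f')/2$ in $N$. Then $(f-f')/2$ is integral as well, and these two classes are orthogonal and have square $1$. Taking them for every gluing, along with the summands $\langle1\rangle^c$, we obtain an orthonormal set in $H_2(N)$ which is a rational basis. Since $H_1(N)$ is free so is $H_2(N)$, and this set is an integral basis.
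\end{proof}

\begin{lem}\label{lem:surgery}
Let $N$ be a closed 4-manifold with $H_1(N)$ free, and let $\gamma_1,\ldots,\gamma_d$ be disjoint framed loops representing part of a basis of $H_1(N)$. Then surgery on these loops does not change the intersection form.
\end{lem}

\begin{proof}
Let $N_0$ be the exterior of the loops. By duality, intersecting with the loops gives a surjection $H_3(N)\to\Z^d=H_3(N,N_0)$. Also $H_2(N,N_0)=0$. Hence $H_2(N_0)\to H_2(N)$ is an isomorphism. The surgered manifold is obtained from $N_0$ by attaching 2-handles along loops which are independent in $H_1(N_0)$, followed by 4-handles. This does not change $H_2$.
\end{proof}

We can now realize quotients of a fixed group without ever creating a class of negative square.

\begin{thm}\label{thm:realize}
Let $G$ be a finitely presented group which contains $S$ and is normally generated by $u$. Then there are an integer $k\geq1$ and an algorithm which, given a word $r$ in the generators of $G$, produces a capped triangulation of a closed 4-manifold $M_r$ such that
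\begin{enumerate}
\item $H_1(M_r)=0$, $\ks(M_r)=0$, and the intersection form of $M_r$ is $\langle1\rangle^k$;
\item $\pi_1(M_r)$ is normally generated by a subgroup $\Gamma_r$, which is a perfect central extension of $G/\nc{r}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:realize}
If $G/\nc{r}$ is trivial, then $M_r$ is homeomorphic to $\#_k\cp$. Otherwise $M_r$ is not simply-connected.
\end{cor}

\begin{proof}
A perfect central extension of the trivial group is trivial. So by (2), $\pi_1(M_r)$ is trivial exactly when $G/\nc{r}$ is. In that case (1) and Freedman's classification \cite{Fre,FQ} show that $M_r$ is homeomorphic to $\#_k\cp$, preserving orientation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Let $x_1,\ldots,x_n$ be the generators of $G$, and let $F$ be the free group on them. Each $x_i$ is equal in $G$ to a product of conjugates of $u$. Choose such a product $W_i\in F*S$, and let
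$$\Gamma=(F*S)/\nc{x_1^{-1}W_1,\ldots,x_n^{-1}W_n}.$$
Killing $u$ in $\Gamma$ kills $S$ and each $W_i$, so $\Gamma$ is normally generated by $u$. As $u$ lies in the perfect group $S$, it follows that $\Gamma$ is perfect. Since $\Gamma$ is finitely generated, it is generated by finitely many conjugates $g_ju g_j^{-1}$, where $1\leq j\leq t$ and $g_j\in F*S$. We may assume that $t\geq2$. Since $G$ is finitely presented, the kernel of the surjection $\Gamma\to G$ is normally generated by finitely many elements, represented by $r_1,\ldots,r_l\in F*S$. None of these choices depends on $r$.

Set $r_0=r\in F$, and define
$$\Gamma_r=\Gamma\big/\nc{\,[r_i,\,g_jug_j^{-1}]\ :\ 0\leq i\leq l,\ 1\leq j\leq t\,}.$$
Each $r_i$ commutes with a generating set of $\Gamma_r$, and the quotient of $\Gamma_r$ by the $r_i$ is $G/\nc{r}$. So $\Gamma_r$ is a perfect central extension of $G/\nc{r}$.

Let $N$ be given by Lemma~\ref{lem:N} with $m=(l+1)t$, and index its stable letters as $y_{ij}$. Identify $S$ with $S_1\subset\pi_1(N)$. Let $M_r$ be the result of surgery on disjoint loops in the smooth part of $N$, with any framings, which represent
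$$x_i^{-1}W_i\quad(1\leq i\leq n)\qquad\text{and}\qquad y_{ij}^{-1}\,g_j^{-1}r_i\,g_j\quad(0\leq i\leq l,\ 1\leq j\leq t).$$
In $H_1(N)$ a loop of the first kind represents $-x_i$, and a loop of the second kind represents $-y_{ij}$ plus a combination of $x_1,\ldots,x_n$. So the loops form a basis of $H_1(N)$, and Lemma~\ref{lem:surgery} gives the first and last parts of (1). The contractible pieces have not been touched, so $\ks(M_r)=0$.

In $\pi_1(M_r)$ we may eliminate the $y_{ij}$, and the relation $[y_{ij},u]=1$ then becomes $[r_i,g_jug_j^{-1}]=1$. Thus $\pi_1(M_r)$ is the quotient of $\Gamma_r*S_2*\cdots*S_{2m-2}$ obtained by identifying all the copies of $u$. Mapping each $S_i$ to $\Gamma_r$ by way of $S$ defines a retraction onto $\Gamma_r$, so $\Gamma_r$ is a subgroup of $\pi_1(M_r)$. It normally generates, because $u$ normally generates each $S_i$. This proves (2).

Finally, the smooth part $W$ of $N$ does not depend on $r$, and $\pi_1(W)\to\pi_1(N)$ is onto. Fix a triangulation of $W$, and fix simplicial loops in its interior representing the generators of $\pi_1(N)$. From $r$ one can then compute the surgery loops and a triangulation of the surgered manifold, exactly as in the proof of Markov's theorem (see \cite{BHP}).
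\end{proof}

\section{The recognition problem for connected sums of $\cp$'s}\label{sec:recognition}

To apply Theorem~\ref{thm:realize} we need a suitable group $G$. We use two known facts.
\begin{enumerate}[(i)]
\item If $K$ is finitely presented and $c\in K$ is non-trivial, then $K$ embeds in a finitely presented group which is normally generated by $c$ \cite[Lemma 3.6]{Mil}.
\item Thompson's group $V$ is finitely presented and simple, and it contains every finite group as well as a free group of rank two (see \cite{Hig2,CFP}).
\end{enumerate}

\begin{lem}\label{lem:rabin}
Let $H$ be a finitely presented group. There is a finitely presented group $G$ which contains $H$ and $S$ and is normally generated by $u$, with the following property. From a word $w$ in the generators of $H$ one can compute a word $r(w)$ in the generators of $G$, such that $G/\nc{r(w)}$ is trivial if and only if $w=1$ in $H$.
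\end{lem}

\begin{proof}
By (i), the free product $H*\langle\tau\rangle*\langle c\rangle$, where $\tau$ and $c$ have infinite order, embeds in a finitely presented group $K$ which is normally generated by $c$. By (ii), we may regard $S$ as a subgroup of $V$ and choose $p,q\in V$ which generate a free group of rank two. Let $G$ be the free product of $K$ and $V$ with $c$ amalgamated to $q$. Since $V$ is simple, the normal closure of $u$ contains $V$. It therefore contains $c$, and so it is all of $G$.

Let $r(w)=[w,\tau]\,p^{-1}$. If $w=1$ in $H$, then killing $r(w)$ kills $p$, hence $V$, hence $G$. If $w\neq1$, then $[w,\tau]$ has infinite order in $H*\langle\tau\rangle$, so $[w,\tau]$ and $c$ generate a free group of rank two in $K$. In that case $G/\nc{r(w)}$ is a free product of $K$ and $V$ amalgamated along a free group of rank two, and it is non-trivial.
\end{proof}

\begin{thm}\label{thm:main}
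There is an integer $k_0$ such that for each $k\geq k_0$, no algorithm decides whether a closed topological 4-manifold, given by a capped triangulation, is homeomorphic to $\#_k\cp$. This remains so if the input is required to have the homology and the intersection form of $\#_k\cp$.
\end{thm}

\begin{proof}
By the Novikov--Boone theorem there is a finitely presented group $H$ with unsolvable word problem (see \cite{Mil}). Let $G$ be as in Lemma~\ref{lem:rabin}, and let $k_0$ be the integer that Theorem~\ref{thm:realize} provides for $G$. From a word $w$ we can compute a capped triangulation of $M_{r(w)}\#(\#_{k-k_0}\cp)$. This manifold has the homology and the intersection form of $\#_k\cp$. By Corollary~\ref{cor:realize} it is homeomorphic to $\#_k\cp$ if $w=1$, and it is not simply-connected if $w\neq1$. An algorithm as in the statement would therefore solve the word problem in $H$.
\end{proof}

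\begin{rmk}
The two cases are distinguished by the fundamental group. So by Remark~\ref{rmk:capped}, it is also undecidable whether a finite simplicial complex, known to be homotopy equivalent to a closed positive-definite 4-manifold, is homotopy equivalent to $\#_k\cp$.
\end{rmk}

\begin{cor}\label{cor:blowup}
If $M$ is any closed capped 4-manifold, then $M\#(\#_{k_0}\cp)$ is unrecognizable.
\end{cor}

\begin{proof}
Consider the manifolds $M\#M_{r(w)}$. If $w=1$, then this is homeomorphic to $M\#(\#_{k_0}\cp)$. If $w\neq1$, then by Grushko's theorem its fundamental group needs more generators than $\pi_1(M)$ does.
\end{proof}

\begin{cor}\label{cor:almostall}
Up to homeomorphism, all but finitely many closed simply-connected smooth 4-manifolds are unrecognizable from capped triangulations.
\end{cor}

\begin{proof}
By Freedman's classification there are finitely many homeomorphism types with a given $b_2$. So let $M$ be closed, simply-connected and smooth, with $b_2(M)$ large.

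If the intersection form is odd then it is diagonalizable; in the definite case this is Donaldson's theorem \cite{Don}. Hence $M$ is homeomorphic to a connected sum of copies of $\cp$ and $\cpbar$. When $b_2(M)\geq2k_0$, Corollary~\ref{cor:blowup} applies to one of the two orientations of $M$.

If the form is even, then it is indefinite by \cite{Don}, and $b_2(M)\geq\frac{10}{8}|\sigma(M)|$ by Furuta's theorem \cite{Fur}. So it contains at least $b_2(M)/10$ orthogonal hyperbolic planes. Markov's theorem (see \cite{Gor}) provides an integer $j$ and a computable sequence of closed triangulated 4-manifolds, each of which is either homeomorphic to $\#_j(S^2\times S^2)$ or not simply-connected, such that no algorithm decides which. When $b_2(M)\geq10j$, the manifold $M$ is homeomorphic to $M'\#(\#_j(S^2\times S^2))$ for some simply-connected topological manifold $M'$. By Remark~\ref{rmk:capped}, $M'$ is capped. Its connected sums with the members of Markov's sequence show that $M$ is unrecognizable.
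\end{proof}

\section{Subgroups of the fundamental groups of positive manifolds}\label{sec:subgroups}

The central extension in Theorem~\ref{thm:realize} does no harm to acyclic subgroups. This gives the following.

\begin{thm}\label{thm:universal}
There is a closed topological 4-manifold, with the homology and the intersection form of some $\#_k\cp$, whose fundamental group contains a copy of every finitely presented group.
\end{thm}

\begin{proof}
Higman \cite{Hig1} constructed a finitely presented group which contains all finitely presented groups. By \cite{BDM}, it embeds in a finitely presented acyclic group $H$. Let $G\supset H$ be as in Lemma~\ref{lem:rabin}, and apply Theorem~\ref{thm:realize} with $r$ the empty word. Then $\pi_1(M_r)$ contains a central extension $\Gamma_r$ of $G$. Since $H$ is acyclic, the restriction of this extension to $H$ splits, and so $H$ embeds in $\Gamma_r$.
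\end{proof}

\begin{cor}\label{cor:knot}
For some $k$ there is a null-homologous locally flat 2-sphere in $\#_k\cp$ such that the fundamental group of its complement contains every finitely presented group. In particular, this group has unsolvable word problem.
\end{cor}

\begin{proof}
Repeat the construction of $M_r$ in the previous proof with $m$ increased by one, and do not perform a surgery for the extra letter $y$. We obtain a closed manifold $M'$ with $H_1(M')=\Z$, $\ks(M')=0$ and intersection form $\langle1\rangle^k$ for some $k$. Its fundamental group still retracts onto $\Gamma_r$, and it is normally generated by $u$ and $y$, which commute.

Choose $s\in S_1$ which does not commute with $u$, and perform surgery on a loop representing $y^{-1}s$. In the new fundamental group $[s,u]=1$, so the simple group $S_1$ dies. Then $u$ and $y=s$ die as well, and the group is trivial. By Lemma~\ref{lem:surgery} and Freedman's classification, the new manifold is homeomorphic to $\#_k\cp$.

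The belt sphere of this surgery has the same exterior as the loop, so its group is $\pi_1(M')$. By the proof of Lemma~\ref{lem:surgery} the exterior carries the second homology of $\#_k\cp$. The belt sphere thus has zero intersection with every class, and it is null-homologous.
\end{proof}

\section{The smooth category}\label{sec:smooth}

The only step of the construction which leaves the smooth category is Lemma~\ref{lem:remove}, and it is applied to just one manifold, which has finite fundamental group. If the pair of pants $P$ were smooth, then every $M_r$ would be a closed smooth manifold, and Theorem~\ref{thm:main} would hold with the input restricted to closed triangulated manifolds. Since our manifolds have diagonal intersection forms and vanishing Kirby--Siebenmann invariant, neither Donaldson's diagonalization theorem nor Rokhlin's theorem rules this out. We leave it open.

\begin{qn}
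Is there a smooth positive pair of pants?
\end{qn}

\appendix
\section{A particular finite group}\label{sec:group}

In this appendix we verify the properties of $S=SL_2(\F_{16})$ that were used above. They are all standard; the cohomology computation is an instance of an argument of Quillen \cite{Qui}.

\begin{proof}[Proof of Proposition~\ref{prop:S}]
In characteristic two $S$ coincides with $PSL_2(\F_{16})$, which is a non-abelian simple group of order $15\cdot16\cdot17$. The upper unitriangular matrices form a Sylow 2-subgroup $B$, isomorphic to the additive group of $\F_{16}$. The diagonal subgroup $T\cong\F_{16}^\times$ acts on $B$ by conjugation, with $\theta\in\F_{16}^\times$ acting as multiplication by $\theta^2$. This action is transitive on the fifteen involutions of $B$. Hence all involutions of $S$ are conjugate.

If $\rho$ has character $\chi$, then
$$0\leq16\dim\rho^B=\chi(1)+15\chi(u).$$
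So $\dim\rho^u=\frac12(\chi(1)+\chi(u))\geq\frac7{15}\chi(1)$, which proves (2).

By transfer, $H^d(S;\F_2)$ injects into $H^d(B;\F_2)^T=\operatorname{Sym}^d(B^*)^T$. Over $\F_{16}$, the representation $B^*$ of $T$ is the sum of four characters $\psi,\psi^2,\psi^4,\psi^8$, where $\psi$ has order $15$. An invariant of degree $d$ therefore exists only if some sum of $d$ numbers from $\{1,2,4,8\}$, with repetition allowed, is divisible by $15$. For $1\leq d\leq3$ such a sum is at most $24$ and is never $15$. Thus $H^d(S;\F_2)=0$ for $1\leq d\leq3$, and the finite groups $H_2(S;\Z)$ and $H_3(S;\Z)$ have odd order. Finally, the Sylow subgroups of $S$ for the primes $3$, $5$ and $17$ are cyclic, so $H_2(S;\Z)$ has no odd torsion. This proves (1).
\end{proof}

\end{document}
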